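\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\par\noindent\textsc{Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textsc{How Much Friction Does a Marriage Market Need?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schipper and Zhang (2025) study a matching process that favors mutually optimal blocking pairs except for frictions of probability $\eps$. We determine how its speed depends on $\eps$. With $n$ players per side, the worst-case expected time to stability is $\eps^{-\Theta(n)}$ as $\eps\to0$. Earlier results placed the exponent between $1$ and $2n^2$. Under asymmetric unawareness, we show that their convergence theorem for the process without communication is false as stated, on every lattice with more than one awareness level, and we prove it under a transitivity condition. With flirting, no such condition is needed: every game reaches a flirt-proof self-confirming outcome in expected time $O(\eps^{-2n})$, and the exponent is optimal up to a constant factor.
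\newline\newline
\textbf{Keywords:} Paths to stability, frictions, speed of convergence, unawareness, common belief.
\newline\newline
\textbf{JEL-Classifications:} C78, D83.
\end{abstract}

\section{Introduction}

Two people who are each other's best available alternative are natural candidates to form the next couple. Yet a market in which such pairs always go first may never settle (Rudov, 2024, Schipper and Zhang, 2025). Occasionally somebody must accept a partner although a better one is willing. Schipper and Zhang (2025), henceforth SZ, call this a friction. Their main theorem (SZ, Proposition 4) asserts that any positive probability $\eps$ of frictions yields almost sure convergence, even when players have different awareness and discover new preferences along the way. They state a parallel theorem for players who can raise each other's awareness by flirting (SZ, Proposition 6).

How many frictions does a market need, and how long must it wait for them? The argument of Ackermann et al.\ (2011), on which SZ build, gives a path of at most $2n^2$ steps in a market with $n$ players per side. This bounds the expected time by $O(\eps^{-2n^2})$. The known cycles give a lower bound of order $1/\eps$.

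In Section~\ref{sec:standard} we show that the right exponent is linear in $n$. From any individually rational matching, $2n$ frictions suffice, and the expected time is always $O(\eps^{-2n})$ (Proposition~\ref{prop:upper}). Conversely, some markets need expected time $\Omega(\eps^{-n/40})$ (Proposition~\ref{prop:lower}). These markets consist of many small towns that keep unsettling one another, so that linearly many frictions must occur at just the right moments.

Section~\ref{sec:model} recalls the model with unawareness. In Section~\ref{sec:sc} we find that the main theorem of SZ needs an additional hypothesis. With three players per side and only two awareness levels, it can happen that no sequence of commonly believed blocking pairs leads to stability (Proposition~\ref{prop:false}). The reason is that commonly believed improvements need not be transitive. A suitable transitivity condition restores convergence (Proposition~\ref{prop:repair}).

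Section~\ref{sec:flirt} contains our most general result. With flirting, every game converges in expected time $O(\eps^{-2n})$, and the order of the exponent cannot be improved (Proposition~\ref{prop:flirt}). Communication thus does more than refine the set of outcomes. It may be what allows the market to settle at all. Section~\ref{sec:discussion} discusses open questions and the literature.

\section{Frictions (without Unawareness)\label{sec:standard}}

Let $M$ and $W$ be sets of men and women, each of size at most $n$. Each player $i$ has a strict preference $\succ_i$ over the other side and being single. A matching $\mu$ assigns to $i$ a spouse $\mu(i)$, with $\mu(i)=i$ if $i$ is single. For use in Section~\ref{sec:flirt}, we fix a set $G\subseteq M\times W$ of pairs that are permitted to block. The standard market has $G=M\times W$. The initial matching may contain couples outside $G$.

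A pair $(m,w)\in G$ \emph{blocks} $\mu$ if $w\succ_m\mu(m)$ and $m\succ_w\mu(w)$. The pair $(i,i)$ blocks if $i\succ_i\mu(i)$. The members of a blocking pair are each other's \emph{blocking partners}. A matching is \emph{individually rational} if no pair $(i,i)$ blocks, and \emph{stable} if no pair blocks. Satisfying a blocking pair matches its members and leaves their former spouses single.

A player's \emph{favorite} is his or her most preferred blocking partner. Let $B(\mu)$ be the set of \emph{optimal} pairs, which consist of a player and that player's favorite. Let $MB(\mu)\subseteq B(\mu)$ be the set of \emph{mutual} pairs, in which each member is the favorite of the other. An optimal pair $(i,i)$ counts as mutual. A \emph{move} satisfies a pair in $B(\mu)$.

\begin{defin}[Friction]
A move at $\mu$ is a friction if it is not mutual although $MB(\mu)\neq\emptyset$.
\end{defin}

The process $P^\eps$ of SZ stays put at a stable matching. Otherwise it makes one move per period. With probability $1-\eps$ the move is drawn uniformly from $MB(\mu)$, or from $B(\mu)$ if $MB(\mu)$ is empty. With probability $\eps$ it is drawn uniformly from $B(\mu)$. We write $T$ for the number of periods until the process is absorbed.

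All bounds on $\E[T]$ are for $\eps\in(0,\frac12]$. The letters $c$ and $C$ denote positive constants that may depend on the market but not on $\eps$, and that may change from line to line. Every move has probability at least $c\eps$, and at least $c$ unless it is a friction.

\subsection{Linearly Many Frictions are Enough}

Like Ackermann et al.\ (2011), we first let the married men move and then the single men. We shorten their first phase to linear length by always giving a woman the \emph{worst} of the men who currently want her most. We then observe that the second phase needs no frictions.

\begin{lem}\label{lem:one}
From any individually rational matching, at most $2n$ moves lead to an individually rational matching at which no married man has a blocking partner.
\end{lem}

\begin{pf}
Call a married man a \emph{suitor} of $w$ if $w$ is his favorite. His \emph{aspiration} is his favorite if he has one, and his wife otherwise. We proceed in rounds. In a round, choose a woman $w$ who has a suitor, marry her to the suitor she likes least, and repeat with the same $w$ until she has no suitor. Individual rationality is preserved, and no single man ever marries.

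We claim that a man's aspiration never falls while he remains married. Suppose $m'$ leaves $w'$ to marry $w$. Then $m'$ obtains his aspiration. Consider another man $m$ who remains married. His wife is unchanged, so suppose he had a favorite $v$. If $v=w$, then $m\succ_w m'$ by the choice of $m'$. If $v=w'$, then $m\succ_v m'\succ_v v$, and $v$ is now single. Any other $v$ is unaffected. In every case $v$ is still a blocking partner of $m$, which proves the claim.

Next, consider a round at whose beginning the chosen woman $w$ is single. We show that she never has a suitor after this round. Suppose $m$ is such a suitor. Then $(m,w)\in G$, she finds $m$ acceptable, and $m$ has been married all along. So his aspiration was at least $w$ at the beginning of the round. By the claim, it equals $w$ from then until the time he is her suitor. At the end of the round she has no suitor, so she is married to $m$. But he can leave her and remain married only by obtaining somebody better, a contradiction.

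Hence at most $n$ moves involve a single woman. Every other move reduces the number of couples, which never increases. So there are at most $2n$ moves.
\end{pf}

\begin{lem}\label{lem:two}
From an individually rational matching at which no married man has a blocking partner, a stable matching can be reached without frictions.
\end{lem}

\begin{pf}
At an unstable matching of this kind, satisfy a mutual pair if there is one. Otherwise marry some man to his favorite. Neither move is a friction. In both cases a single man marries his favorite, one woman gains, and no woman loses. So this man has no blocking partner afterwards, and no other married man acquires one. The women can gain at most $n^2$ times in total.
\end{pf}

\begin{prop}\label{prop:upper}
A stable matching can be reached with at most $2n$ frictions from any individually rational matching, and with at most $3n$ frictions from any matching. From any matching, $\E[T]\le C\eps^{-2n}$.
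\end{prop}

\begin{pf}
Call a couple \emph{bad} if one of its members prefers being single. A newly formed couple is bad only if that member has just left a bad couple. Hence no move increases the number of bad couples. Moreover, matching such a member with his or her favorite reduces the number, because the favorite is at least as good as being single. Thus at most $n$ moves yield individual rationality, and Lemmas~\ref{lem:one} and~\ref{lem:two} give the first statement.

It follows that from any matching, with probability at least $c\eps^{2n}$, within $C$ periods the process either becomes stable or loses a bad couple. The latter can happen at most $n$ times. This gives the bound on $\E[T]$.
\end{pf}

\subsection{A Market That Keeps Unsettling Itself}

The number of frictions in Proposition~\ref{prop:upper} has the right order: in $\lfloor n/4\rfloor$ disjoint copies of the cycle in Example 2 of SZ, every copy needs its own friction. This says little about time, because the copies can settle one after another. In the next example, a part of the market that has settled is set in motion again by its neighbor.\\

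\noindent\textbf{Example 1 } There are $k\ge2$ \emph{towns} arranged in a circle, and $G=M\times W$. Each town has a \emph{ring} of players $0,\dots,11$, numbered modulo $12$. Even numbers are men and odd numbers are women. For each $s\in\{0,1\}$ the town also has a \emph{tail} of four players $d_s,r_s,q_s,p_s$. Players $r_s,p_s$ are on the side of ring player $s$, and $d_s,q_s$ are on the other side. So a town has ten players per side.

Let $e_s$ denote ring player $1-s$ of the previous town, and let $p_s^+$ denote player $p_s$ of the next town. The acceptable partners are, from best to worst,
$$\begin{array}{ll}
\succ_i: & i+1,\ i-3,\ i-5,\ [d_i],\ i-1,\ q_{(i\bmod 2)},\ i+3,\ i+5,\ [p^+_{1-i}]\\
\succ_{d_s}: & r_s,\ s\\
\succ_{r_s}: & q_s,\ d_s\\
\succ_{q_s}: & p_s,\ s,\ s+2,\ \dots,\ s+10,\ r_s\\
\succ_{p_s}: & e_s,\ q_s
\end{array}$$
where $i$ is a ring player and the bracketed entries appear only for $i\in\{0,1\}$.\hfill$\Box$\\

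As in the cycle of SZ, two singles will chase each other around each ring. Stopping a ring takes two frictions in quick succession, whereas one friction restarts it through a tail. The rest of this subsection makes this precise. All matchings considered are individually rational.

\paragraph{Tokens.} The \emph{regular} pairs are the \emph{ring pairs} $(i,i-1)$ and the \emph{tail pairs}
$$(d_s,s),\quad(r_s,d_s),\quad(q_s,r_s),\quad(p_s,q_s).$$
Every other mutually acceptable pair is \emph{irregular}. It consists of a ring player $i$, the \emph{host}, and a \emph{guest} whom $i$ ranks below $i-1$. We count the move $(p_s,e_s)$ as made in the town of $p_s$.

A player is \emph{loose} if he or she is not in a regular couple. We imagine that each loose player carries a token. A ring player is \emph{available} if he or she is single or the host in an irregular couple. An available $i$ is always the favorite of $i-1$. If an irregular pair blocks, its host $i$ is available and prefers $i-1$ to the guest. Hence:
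\begin{itemize}
\item[(F1)] Mutual moves form only regular couples.
\end{itemize}
If a regular pair $(u,v)$, written in the order above, blocks, then $u$ is loose, since $u$ prefers every other regular partner to $v$. Hence:
\begin{itemize}
\item[(F2)] Satisfying a regular pair $(u,v)$ either removes the tokens of both $u$ and $v$, which we call a \emph{cancellation}, or passes the token of $u$ to the former spouse of $v$. Tokens are created only when a guest leaves a regular couple for a host.
\end{itemize}
Tokens never change town or side. Within a ring they advance from $i$ to $i-2$, and they cannot pass one another.

\paragraph{Running towns.} Tail $s$ is \emph{closed} if $(p_s,q_s)$ and $(r_s,d_s)$ are couples. A closed tail stays closed under mutual moves. A town is \emph{running} if $(r_0,d_0)$ and $(r_1,d_1)$ are couples, its loose ring players are exactly $x$ and $y=x-5$ for some $x$, and each of these two is single or hosts a player of the next town.

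In a running town, the ring couples are $\{y+1,y+2\}$, $\{y+3,y+4\}$, $\{x+1,x+2\}$, $\{x+3,x+4\}$ and $\{x+5,x+6\}$. So the blocking pairs within the ring are $(x,y)$, $(x,x-1)$ and $(y,y-1)$. Only the last is mutual. After it is satisfied, the loose ring players are $y-2$ and $x=(y-2)-5$. The pair $(q_s,r_s)$ is not mutual, because a single $q_s$ blocks with the loose ring player of parity $s$. Hence:
\begin{itemize}
\item[(F3)] A running town contains a mutual pair, and it keeps running as long as all moves made in it are mutual.
\end{itemize}

\paragraph{Rest.} A \emph{rest class} is a minimal nonempty set of matchings that cannot be left by mutual moves. Its elements are \emph{rest matchings}. Each can be reached from every other by mutual moves. So a couple is formed by some mutual move within the class if and only if it is dissolved by one.

\begin{lem}\label{lem:rest}
The following hold for a rest class and the mutual moves within it.
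\begin{itemize}
\item[(a)] No move is a cancellation, and no move forms or dissolves a tail pair.
\item[(b)] If some move is made in a town, then each of its twelve ring pairs is formed by some move. Moreover, throughout the class $(r_0,d_0)$ and $(r_1,d_1)$ are couples and all loose ring players of the town are single.
\item[(c)] If $p_s$ is not loose, tail $s$ is closed. If $p_s$ is loose, then throughout the class $e_s$ is single or married to $p_s$.
\end{itemize}
\end{lem}

\begin{pf}
(a) Mutual moves create no tokens, so a cancellation could not be undone. A mutual move never dissolves $(p_s,q_s)$. It dissolves $(q_s,r_s)$ only by forming $(p_s,q_s)$, and $(r_s,d_s)$ only by forming $(q_s,r_s)$. So none of these three pairs is formed or dissolved.

Suppose $(d_s,s)$ is formed. Then $d_s$ is never with $r_s$ in the class. Whenever $(s,s-1)$ blocks, $s$ therefore has the better blocking partner $d_s$, so $(s,s-1)$ is never formed. But forming $(d_s,s)$ either is a cancellation or dissolves $(s,s-1)$, a contradiction.

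(b) By (a), the move forms a ring pair $(i,i-1)$ and dissolves $(i-1,i-2)$, which must also be formed by some move. By induction all twelve are formed. An irregular couple involving the ring, or a couple $(d_s,s)$, would therefore be dissolved, contrary to (F1) and (a). A single $d_s$ would prevent $(s,s-1)$ from being mutual. So $d_s$ is with $r_s$.

(c) If $(p_s,q_s)$ is a couple and $(r_s,d_s)$ is not, the latter pair is mutual. If $p_s$ is loose and $e_s$ is married to somebody else, then $(p_s,q_s)$ is mutual. Both contradict (a).
\end{pf}

At a rest matching, call a town \emph{tame} if neither $r_0$ nor $r_1$ is loose, and the town either is running or has no loose ring player. This property is constant on a rest class. By Lemma~\ref{lem:rest}(b) and (c):
\begin{itemize}
\item[(F4)] At a rest matching, the town after a tame town has closed tails.
\end{itemize}

\begin{lem}\label{lem:tame}
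At a rest matching, a town is tame if neither $r_0$ nor $r_1$ is loose and at most three of its ring players are loose.
\end{lem}

\begin{pf}
Suppose some ring player is loose. Then that player, or that player's host, is available. The favorite of an available $i$ is one of $i+1$, $i-3$, $i-5$, $d_i$ and $i-1$. It is not $d_i$, for then $r_i$ would be with $q_i$ and $(d_i,i)$ would be mutual. If it is one of the first three, the favorite is available too.

So if no available $i$ has favorite $i-1$, following favorites leads to a cycle of available players. The cycle has even length at most three. It is therefore a mutual pair of loose players, contrary to Lemma~\ref{lem:rest}(a).

Thus some ring pair is mutual, and Lemma~\ref{lem:rest}(b) applies. The ring then has equally many loose men and women, hence one of each, and both are single. Their distance on the ring is $1$, $3$ or $5$. At distance $1$ they would form a mutual pair. At distance $5$ the town is running. If they are $y$ and $y+3$, the mutual move $(y,y-1)$ makes the town running. By (F3) it is then running throughout the class.
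\end{pf}

\paragraph{Episodes.} An \emph{episode} begins with a non-mutual move at a rest matching and ends when a rest matching is next reached. Between episodes, the process makes mutual moves within a rest class. A non-mutual move of an episode other than its first move is \emph{extra}. An episode, or an initial part of one, \emph{spares} a town if it has no extra move at all or has no non-mutual move in that town.

\begin{lem}\label{lem:spare}
\begin{itemize}
\item[(a)] Suppose a town is running and has closed tails when an episode begins. It contains a mutual pair as long as it has been spared. If the whole episode spares it, it is running at the end.
\item[(b)] A town that is tame when an episode begins, and is spared by it, is tame at the end.
\end{itemize}
\end{lem}

\begin{pf}
In both parts, every move in the town is mutual, except possibly the first move of the episode.

(a) By (F3) we need only consider a first move made in the town. It is $(p_s,e_s)$, $(x,y)$ or $(x,x-1)$. The first of these leaves the town running. After either of the others, the only mutual pair in the town is $(y,y-1)$, and satisfying it makes the town running again.

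(b) We verify the hypotheses of Lemma~\ref{lem:tame} at the end of the episode. Suppose $r_s$ is loose at the end. Since $d_s$ never leaves $r_s$, player $q_s$ must have left $r_s$, either for a host or for $p_s$. Leaving for a host is not mutual, so it would be the first move. But a tame town in which $(q_s,r_s)$ is a couple is not running, and so has no available ring player. Thus $q_s$ married $p_s$, and they stay together until the end. This contradicts Lemma~\ref{lem:rest}(c). It remains to show that at most three tokens end up on the ring.

\smallskip\noindent\emph{Case 1: The town is running at the beginning.} If it is still running after the first move, (F3) applies. Otherwise the first move is $(x,y)$, $(x,x-1)$ or $(q_s,r_s)$, or it marries $q_s$ to a host. None of these creates a token, and all later moves of the episode, in all towns, are mutual.

We first show that a token at $p_s$ stays there. Mutual moves in other towns do not depend on what happens in this town. Indeed, the next town has closed tails by (F4), and for the previous town it is immaterial whether $e_s$ is single or hosts $p_s$. Up to this last distinction, the other towns therefore pass only through configurations that occur in the initial rest class. By Lemma~\ref{lem:rest}(c), if $p_s$ is loose, $e_s$ remains single or married to $p_s$. So $(p_s,q_s)$ is never mutual.

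Only the tokens initially at $x$, $y$, $q_0$ and $q_1$ can thus reach the ring. Suppose all four exist and end up there. Then no cancellation occurs in the town, and both $(q_0,r_0)$ and $(q_1,r_1)$ are formed. Without cancellations, the number of loose ring players on a side equals one plus the number of players $d_s$ of that side who are married into the ring. So there is always a loose ring player of each parity. A single $q_s$ blocks with every loose ring player of parity $s$ who is not a guest. Hence $(q_s,r_s)$ can be mutual only if a ring player of parity $s$ is a guest. This requires that the first move was $(x,y)$ and that $x$ has parity $s$. Whatever the first move, at most one of $(q_0,r_0)$ and $(q_1,r_1)$ is therefore formed, a contradiction.

\smallskip\noindent\emph{Case 2: The town has no loose ring player at the beginning.} Each tail has at most two tokens, since neither $r_s$ nor the spouse of $r_s$ is loose. A first move made in the town involves one tail. It can create tokens only if it is $(p_s,e_s)$ and that tail was closed. So this tail has at most two tokens after the move. It suffices to show that a tail not involved in the first move sends at most one of its tokens to the ring. A closed tail has none, and there are two other possibilities.

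Suppose $(r_s,d_s)$ is a couple and $p_s,q_s$ are loose. Then $p_s$ is single, since otherwise $(q_s,r_s)$ would be mutual at the initial rest matching. So $p_s$ is the favorite of $q_s$ until their tokens cancel, and neither token reaches the ring.

Suppose $(q_s,r_s)$ is a couple. There is a token at $p_s$ and possibly one at $d_s$. If $d_s$ is loose, then $s$ is with $s+1$, since otherwise $(d_s,s)$ would be mutual. While $d_s$ is single, $(s,s-1)$ is not mutual and so does not form. The token at $d_s$ can therefore leave only by cancellation.
\end{pf}

A \emph{home} matching is a rest matching at which all towns are running. Such matchings exist by (F3).

\begin{lem}\label{lem:home}
From any rest matching with a running town, a home matching can be reached without extra moves.
\end{lem}

\begin{pf}
Take a town that is not running but follows a running town. Its tails are closed by (F4). We make it running by using non-mutual moves only in this town and only at rest matchings. By (F3) the running towns keep running, so the lemma follows by repetition.

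Suppose first that the ring has at least four tokens. Alternate between two steps. At a rest matching, satisfy $(i,i-1)$ for some available $i$ in the town, choosing a cancellation if possible. Then return to a rest matching by mutual moves. Suppose no cancellation ever occurs in the town. Since tokens advance forever and cannot pass one another, every token eventually moves. From then on, all loose ring players are single.

Four or more tokens of alternating parity on twelve positions either include two neighbors or are spaced at distance three. In the second case, the next advance creates two neighbors. If $y$ and $y+1$ are single, the favorite of $y$ is $y+1$, so neither token advances by a mutual move. A cancellation is then possible at the next rest matching, a contradiction.

We can thus reduce the number of ring tokens below four. By Lemma~\ref{lem:tame}, the town is tame at the next rest matching. If it is not running, no ring player is loose, and $s$ is married to $s-1$ for some $s\in\{0,1\}$. Let the previous town run until $e_s$ is single, and satisfy $(p_s,e_s)$. Then
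$$(q_s,r_s),\quad(d_s,s),\quad(s-1,s-2),\quad(s-3,s-4)$$
are successively mutual. Satisfy them, and let the previous town run until $e_s$ leaves $p_s$. Now $(p_s,q_s)$ and then $(r_s,d_s)$ are mutual. After these moves the loose ring players are $s$ and $s-5$, so the town is running.
\end{pf}

\begin{prop}\label{prop:lower}
For every $n\ge20$ there are a standard market with $n$ players per side and an individually rational initial matching such that $\E[T]\ge c\,\eps^{-n/40}$.
\end{prop}

\begin{pf}
Take Example 1 with $k=\lfloor n/10\rfloor$, add players who find nobody acceptable, and start at a home matching. Divide time into \emph{tours}, each of which lasts until an episode ends at a home matching. Let $h=\lceil k/4\rceil$. A tour \emph{fails} when its $h$th extra move is made.

We claim that before the first failure there is always a mutual pair, and that every rest matching visited has a running town. At each extra move of a tour, mark the town of that move and the town of the first move of its episode. Before failure, at most $2(h-1)<k/2$ towns are marked, so two consecutive towns are unmarked. Both have been spared throughout the tour. By Lemma~\ref{lem:spare}(b), the first is tame whenever an episode begins. By (F4) and Lemma~\ref{lem:spare}(a), the second is running at all rest matchings and always contains a mutual pair. This proves the claim. In particular, before the first failure the matching is unstable, and a non-mutual move has probability at most $\eps$ in each period.

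We need two estimates for a tour that has not yet failed. First, from any point within an episode, the probability of a further extra move in that episode is at most $C\eps$. This holds because, from any matching, mutual moves lead to a rest matching within $C$ periods with probability at least $c$.

Second, fix an episode without extra moves that begins in the current rest class. It is the next episode with probability at least $c$. Indeed, in a block of periods of suitable constant length, some episode begins with probability at most $C\eps$. The prescribed one begins, at the prescribed matching, with probability at least $c\eps$. Its remaining moves are mutual and have probability at least $c$.

By these estimates and Lemma~\ref{lem:home}, there is a constant $K$ with the following property. From any rest matching in the tour, the next $K$ episodes end the tour without an extra move with probability at least $c$, and they contain an extra move with probability at most $C\eps$. So from any point before failure, the probability of another extra move before the tour ends is at most $C\eps$. By the strong Markov property, each tour fails with probability at most $(C\eps)^h$, conditionally on the past.

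The expected number of tours up to and including the first failure is thus at least $(C\eps)^{-h}$. Each tour waits at least $1/\eps$ periods in expectation for its first episode. Hence $\E[T]\ge c\,\eps^{-(h+1)}$, and $h+1\ge k/4+1\ge n/40$.
\end{pf}

\section{The Model with Unawareness\label{sec:model}}

We recall the games of SZ, which build on Heifetz, Meier, and Schipper (2006, 2013). There is a finite lattice $(\mathcal S,\trianglerighteq)$ of disjoint finite state spaces with greatest element $\check S$. The spaces are linked by commuting surjective projections, and $\omega_S$ denotes the projection of $\omega$ to a lower space $S$. Player $i$ has a point-belief $t_i(\omega)$. We write $a_i(\omega)$ for the space that contains it, the \emph{awareness} of $i$. For $\omega\in S'$ and $S\trianglelefteq S'$, the conditions of SZ read:
\begin{itemize}
\item[(i)] $a_i(\omega)\trianglelefteq S'$ and $t_i(\omega)=\omega_{a_i(\omega)}$;
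\item[(ii)] if $S\trianglelefteq a_i(\omega)$, then $t_i(\omega_S)=\omega_S$;
\item[(iii)] $a_i(\omega_S)\trianglelefteq a_i(\omega)$.
\end{itemize}
Distinct states of a space have distinct awareness profiles, and every profile occurs in $\check S$. We take the actual state to lie in $\check S$. For a state in a lower space, one can restrict the lattice to the spaces below it.

Each space $S$ carries a profile $(\succ_i^S)_i$ of strict preferences. A comparison that holds in both $S$ and $S'$ also holds in $S\vee S'$. The \emph{own preference} of $i$ at $\omega$ is $\succ_i^{a_i(\omega)}$. Experience in matching $\mu$ changes the state from $\omega$ to $\tau(\omega,\mu)$ and never lowers anybody's awareness.

A man $m$ and a woman $w$ \emph{agree to block} $\mu$ at $\omega$ if it is common belief between them that they block. That is, every nonempty finite sequence of applications of $t_m$ and $t_w$ takes $\omega$ to a space under whose preferences $(m,w)$ blocks $\mu$. The pair $(i,i)$ blocks if $i$ would rather be single under his or her own preference.\footnote{This is the convention in the process of SZ. Their definition of stability evaluates individual rationality at $\omega$ rather than at $t_i(\omega)$. The two conventions coincide in Example 2 below.} Stability, favorites, moves and frictions are defined as before, using these blocking pairs and own preferences.

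An outcome $(\omega,\mu)$ is \emph{self-confirming} if $\mu$ is stable at $\omega$ and $\tau(\omega,\mu)=\omega$. In each period, $P^\eps$ draws the next matching $\mu'$ as in Section~\ref{sec:standard} and then moves to the state $\tau(\omega,\mu')$. Its absorbing outcomes are the self-confirming ones. Since awareness never falls, the state changes at most $C$ times.

\begin{lem}\label{lem:belief}
For every $S$ below the space of $\omega$, we have $a_i(\omega_S)=a_i(\omega)\wedge S$. Consequently, $m$ and $w$ agree to block $\mu$ at $\omega$ if and only if they block it under the preferences of each of the spaces $a_m(\omega)$, $a_w(\omega)$ and $a_m(\omega)\wedge a_w(\omega)$.
\end{lem}

\begin{pf}
Let $R=a_i(\omega)\wedge S$. By (i) and (iii), $a_i(\omega_S)\trianglelefteq R$. By (ii), $a_i(\omega_R)=R$, and (iii) applied to $\omega_S$ gives $R\trianglelefteq a_i(\omega_S)$. So iterating $t_m$ and $t_w$ produces exactly the projections of $\omega$ to the three spaces listed.
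\end{pf}

\section{When Are Self-Confirming Outcomes Reached?\label{sec:sc}}

Proposition 4 of SZ states that in every game, from every initial outcome and for every $\eps\in(0,1)$, the process $P^\eps$ converges almost surely to a self-confirming outcome. The next example shows that this is not so.\\

\noindent\textbf{Example 2 } Take any finite lattice with at least two elements, and three players per side. Let the states of space $S$ be the awareness profiles with all entries $\trianglelefteq S$, labeled by $S$. Projections take meets entry by entry, and $t_i$ projects a state to the space named in its $i$th entry. This structure satisfies the conditions of Section~\ref{sec:model}. Let $\tau(\omega,\mu)=\omega$ always.

In every space other than the least one, all partners are acceptable and are ranked as follows:
$$\begin{array}{llcll}
\succ_{m_1}: & w_2,w_1,w_3 &\qquad& \succ_{w_1}: & m_2,m_1,m_3\\
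\succ_{m_2}: & w_3,w_1,w_2 && \succ_{w_2}: & m_2,m_1,m_3\\
\succ_{m_3}: & w_2,w_3,w_1 && \succ_{w_3}: & m_3,m_2,m_1
\end{array}$$
The least space differs only in that $m_1$ and $w_1$ rank being single first. The condition on joins holds because $S\vee S'$ always carries the preferences of $S$ or of $S'$.

At the initial state, $m_1$ and $w_1$ are fully aware and the others have the least awareness. So the table gives everybody's own preference, but the other four players believe that $m_1$ and $w_1$ would rather be single. Initially everybody is single.

By Lemma~\ref{lem:belief}, a pair agrees to block if and only if it blocks according to the table, with one exception. If the pair contains exactly one of $m_1$ and $w_1$, that player must in addition be currently married. Hence $(m_1,w_3)$ and $(m_3,w_1)$ never form. Each of $(m_1,w_2)$ and $(m_2,w_1)$ can then form only by dissolving $(m_1,w_1)$, so these two couples never coexist. Every matching that can be reached thus falls under one of four cases.
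\begin{itemize}
\item Both $m_1$ and $w_1$ are single. Then they agree to block.
\item $(m_1,w_1)$ is a couple. If $w_2$ is not with $m_2$, then $m_1$ and $w_2$ agree to block. If she is, then $m_2$ and $w_1$ do.
\item $(m_1,w_2)$ is a couple and $w_1$ is single. If $m_2$ is single, he and $w_2$ agree to block. Otherwise he is with $w_3$, who agrees to block with the single $m_3$.
\item $(m_2,w_1)$ is a couple and $m_1$ is single. If $w_3$ is single, she and $m_2$ agree to block. Otherwise she is with $m_3$, who agrees to block with the single $w_2$.
\end{itemize}
So no sequence of agreed blocking pairs, optimal or not, reaches a stable matching. The matching with couples $(m_1,w_2)$, $(m_2,w_1)$ and $(m_3,w_3)$ yields a self-confirming outcome, but the market cannot get there.\hfill$\Box$\\

With a single space, the game is a standard market, and convergence follows from Ackermann et al.\ (2011) or from Proposition~\ref{prop:upper}. We obtain:

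\begin{prop}\label{prop:false}
Fix a finite lattice and $\eps\in(0,1)$. The process $P^\eps$ converges almost surely to a self-confirming outcome in every game over this lattice, from every initial outcome, if and only if the lattice has one element. Over any other lattice there are a game with three players per side and an initial outcome for which the probability of convergence is zero.
\end{prop}

The proof in SZ breaks down in its second phase. It asserts that a single woman who marries her favorite has no commonly believed blocking pair afterwards. In Example 2, the single $w_1$ can agree only with $m_1$, but once married to him she can also agree with $m_2$.

To identify what is missing, fix a state. For $j$ on the other side from $i$, write $j\rhd_i z$ if $j\succ_i^S z$ for all $S\in\{a_i,a_j,a_i\wedge a_j\}$. Then $m$ and $w$ agree to block $\mu$ exactly when $w\rhd_m\mu(m)$ and $m\rhd_w\mu(w)$.

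\begin{defin}[Transitivity]
Player $i$ is transitive at a state if $j\rhd_i j'$ and $j'\rhd_i z$ imply $j\rhd_i z$, for all $j,j'$ on the other side and all $z$ on the other side or equal to $i$. Player $i$ is weakly transitive if this holds for $z=i$.
\end{defin}

A player is transitive if his or her preference is the same in all spaces, or if all players on the other side have the same awareness. A player is weakly transitive if his or her set of acceptable partners is the same in all spaces.

\begin{prop}\label{prop:repair}
Suppose that at every state the process can reach, all women are transitive and all men are weakly transitive. Then for every $\eps\in(0,1)$, the process $P^\eps$ converges almost surely to a self-confirming outcome. For $\eps\le\frac12$, we have $\E[T]\le C\eps^{-n^2}$. If moreover the men are transitive at these states and the women's preferences are the same in all spaces, then $\E[T]\le C\eps^{-2n}$.
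\end{prop}

\begin{pf}
First hold the state fixed. The argument about bad couples in Proposition~\ref{prop:upper} applies to own preferences without change. From an individually rational matching, let married men marry their favorites until none has a blocking partner. No single man marries, and each mover gains, so this takes at most $n^2$ moves.

Under the additional hypotheses, the rounds of Lemma~\ref{lem:one} achieve the same in $2n$ moves. The women's side of that proof is unchanged. On the men's side, we need that a later suitor $m$ of $w$ was already her blocking partner when she was single. This follows from the transitivity of $\rhd_m$ along his successive wives.

Now continue without frictions as in Lemma~\ref{lem:two}. Suppose that at $\mu$ a single man $m$ marries his favorite $w$, and that afterwards a married man $m'$ agrees to block with $w'$. If $m'=m$, then $w'\rhd_m w\rhd_m m$, so $w'\rhd_m m$. As the situation of $w'$ has not changed, she was a better blocking partner of $m$ than $w$, a contradiction. If $m'\ne m$, then his wife has not changed, so $w'=w$. Then $m'\rhd_w m\rhd_w\mu(w)$, so $m'$ and $w$ already agreed to block $\mu$, again a contradiction. Thus no married man acquires a blocking partner, and a stable matching is reached.

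Let $b=n^2$, or $b=2n$ under the additional hypotheses. From any outcome, with probability at least $c\eps^b$, within $C$ periods the state changes, the number of bad couples falls, or a self-confirming outcome is reached. The state changes at most $C$ times, and between changes the number of bad couples falls at most $n$ times. This gives the bounds on $\E[T]$. The same paths have positive probability for every $\eps\in(0,1)$, which gives almost sure convergence.
\end{pf}

\section{Flirting Restores Convergence\label{sec:flirt}}

SZ model flirting as follows. For players $i$ and $j$ on opposite sides, let $H_i(\omega,\mu,j)$ be the set of states $\omega'$ in the space $a_i(\omega)$ such that $i$ and $j$ agree to block $\mu$ at $\omega'$ and $a_j(\omega')\trianglerighteq a_j(t_i(\omega))$. One round of flirting leads to the state $f(\omega,\mu)$ given by
$$a_j(f(\omega,\mu))=a_j(\omega)\vee\bigvee_i\ \bigvee_{\omega'\in H_i(\omega,\mu,j)}a_j(\omega').$$
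A self-confirming outcome is \emph{flirt-proof} if $f(\omega,\mu)=\omega$. In each period, the process $Q^\eps$ applies $f$ until the state no longer changes and then takes one step of $P^\eps$.\footnote{The displayed transition probabilities in SZ omit the case in which flirting changes the state and the matching is stable afterwards. In that case we leave the matching unchanged and apply $\tau$.} Its absorbing outcomes are the flirt-proof self-confirming ones.

The proof of Proposition 6 of SZ refers back to the argument that fails in Example 2. Its conclusion is nevertheless true, because flirting equalizes awareness within every pair that agrees to block.

\begin{lem}\label{lem:flirt}
Suppose $f(\omega,\mu)=\omega$. Then $m$ and $w$ agree to block $\mu$ at $\omega$ if and only if $a_m(\omega)=a_w(\omega)$ and they block $\mu$ under their own preferences.
\end{lem}

\begin{pf}
Sufficiency is immediate from Lemma~\ref{lem:belief}. Conversely, suppose they agree to block, and let $S=a_m(\omega)$. By Lemma~\ref{lem:belief}, they block under the preferences of $S$. Let $\omega'$ be the projection to $S$ of the state at which everybody is fully aware. At $\omega'$ everybody has awareness $S$, so $\omega'\in H_m(\omega,\mu,w)$. Hence $a_w(\omega)=a_w(f(\omega,\mu))\trianglerighteq a_m(\omega)$. By symmetry the two are equal, and the preferences of $S$ are their own.
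\end{pf}

\begin{prop}\label{prop:flirt}
In every game with at most $n$ players per side, from every initial outcome and for every $\eps\in(0,1)$, the process $Q^\eps$ converges almost surely to a flirt-proof self-confirming outcome. For $\eps\le\frac12$,
$$\E[T]\le C\eps^{-2n}.$$
For every finite lattice and every $n\ge20$, there are a game and an initial outcome with $\E[T]\ge c\,\eps^{-n/40}$.
\end{prop}

\begin{pf}
Given the current state $\omega$, consider the market of Section~\ref{sec:standard} with the players' own preferences and with
$$G=\{(m,w):a_m(\omega)=a_w(\omega)\}.$$
By Lemma~\ref{lem:flirt}, until flirting or experience changes the state, $Q^\eps$ draws matchings exactly as the process of this market does. If the matching is stable in this market and neither $f$ nor $\tau$ changes the state, the outcome is flirt-proof self-confirming.

By the proof of Proposition~\ref{prop:upper}, with probability at least $c\eps^{2n}$, within $C$ periods the state changes, the number of bad couples falls, or the process is absorbed. As in Proposition~\ref{prop:repair}, the first two events occur at most $C$ times in total. This proves the upper bound. The same paths have positive probability for every $\eps\in(0,1)$, which proves almost sure convergence.

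For the lower bound, give every space the preferences of the market in Proposition~\ref{prop:lower}, and start with everybody fully aware.
\end{pf}

The exponent does not depend on the number of awareness levels. Discoveries may force the market to start over, but they are irreversible, so they affect only the constant.

\section{Discussion\label{sec:discussion}}

\subsection{What Remains Open}

We have determined the order of the worst-case exponent but not its leading constant: the exponent lies between $n/40$ and $2n$. Our bounds concern a fixed game as $\eps$ vanishes, and they do not describe how $c$ and $C$ vary with the game.

Two questions remain for the process without flirting. We do not know whether the exponent $n^2$ in the first part of Proposition~\ref{prop:repair} can be made linear. Moreover, Example 2 uses mistaken beliefs about who wants to marry at all. We do not know whether convergence can fail when both sides are weakly transitive and neither is transitive.

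\subsection{Related Literature}

The closest work is Schipper and Zhang (2025). The model, the two processes and the solution concepts are theirs, and the rings of Example 1 enlarge their four-by-four cycle. They credit Rudov (2024) with an independent five-by-five cycle of mutually optimal pairs.

Paths to stability go back to Knuth (1976) and Roth and Vande Vate (1990). Ackermann et al.\ (2011) show that $2|M||W|$ best responses suffice, and we borrow their division into two phases. The matchings reached after the first phase are quasi-stable in the sense of Blum, Roth, and Rothblum (1997), and the second phase is a form of their vacancy chains. Ackermann et al.\ (2011) and Rudov (2024) prove that random best responses can take time exponential in $n$. Their processes give no overriding priority to mutual pairs, so those bounds do not address the dependence on $\eps$.

Counting rare moves to estimate waiting times is familiar from Young (1993) and Ellison (2000). Jackson and Watts (2002) and Klaus, Klijn, and Walzl (2010) study perturbed matching processes in which mistakes can upset a stable matching. Here stable matchings stay absorbing. The idea of towns that reignite their neighbors comes from the contact process of Harris (1974).

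Finally, Hoefer and Wagner (2017) show that paths to stability may fail to exist when players can block only with those nearby in a network of social links and current marriages. Example 2 rests on a similar effect, since a marriage makes a new blocking pair possible. In our setting it arises from common belief under asymmetric awareness, and flirting removes it.

\end{document}
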